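# Score-Driven Filters under Multiscale Dynamics: Sharp Bounds against the Optimal Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A score-driven filter forgets the past at a single rate, whereas the state it tracks may be rough, have long memory or combine many factors. We determine how much this can cost. Let the state be any Gaussian superposition of first-order autoregressions with roots in $[0,1]$, in any fixed dimension. In the high-frequency regime, the filter fitted by minimum score has at most $\tfrac54\,\mathrm{eff}^{-1/2}+o(1)$ times the risk of the optimal nonlinear filter, where $\mathrm{eff}$ is the efficiency of its bounded score. The bound is uniform over all such states. For the scalar linear problem we prove distribution-free bounds at every sampling frequency. Exponential smoothing is within a factor $32/27$ of the best linear one-step forecast, within $5/4$ of the best linear predictor of a latent signal, and within $4/3$ of the best linear forecast at any horizon. None of these three constants can be lowered.

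## 1. Introduction

Score-driven filters revise the estimate of a time-varying parameter by a multiple of the latest score (Creal et al., 2013; Harvey, 2013). They keep one state variable per parameter. Their optimality theory concerns targets with the same structure: diffusions, random walks and first-order autoregressions. For a random walk, Livieri and Palmari (2026) identify the gain that minimises stationary risk. They show that replacing the true likelihood by another proper scoring rule multiplies this risk by $\mathrm{eff}^{-1/2}$, and they leave joint estimation of persistence and gain open.

Volatility, the main application, is often modelled with several factors, long memory or rough paths (Barndorff-Nielsen and Shephard, 2001; Gatheral et al., 2018). The optimal filter then needs many state variables, often infinitely many. Yet one-factor filters can be hard to beat (Hansen and Lunde, 2005). We ask how far a fitted one-factor filter can fall behind the optimal filter when the dynamics are unknown.

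**When one factor is almost enough.** We call a state *multiscale* if it is a sum, or an integral, of uncorrelated first-order autoregressions with roots in $[0,1]$. No restriction is placed on the number of components or on their weights. For Gaussian multiscale states, Theorem 3.1 gives
$$
\frac{\text{risk of the fitted score-driven filter}}{\text{risk of the optimal filter}}\le\frac54\,\mathrm{eff}^{-1/2}+o(1).
$$
The optimal filter is nonlinear and knows the law of the state and of the noise. The fitted filter estimates its intercept, persistence, gain and initial value. With the true score, even the exact Bayes predictive density removes at most one fifth of the excess logarithmic loss, asymptotically.

**What holds at a fixed frequency.** With a linear score and unit persistence, the filter is exponential smoothing. Theorem 4.1 compares it with the best linear forecast, without asymptotics or Gaussianity. The worst-case ratios are exactly $32/27$ for one-step forecasts, $5/4$ for a signal observed in noise, and $4/3$ over all horizons.

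**Relation to existing work.** Nelson and Foster (1994) and Beutner et al. (2026) optimise over recursive filters when the target is a diffusion. Goggin (1992) and Banerjee and Gurvich (2025) compare score-based filters with all filters when the state is a first-order autoregression. The latter use a posterior Cramér–Rao bound, as we do.

Muth (1960) showed that exponential smoothing is optimal for a random walk in noise. Cox (1961) evaluated it for a single autoregression, and $32/27$ is the largest value of his ratio. What we add is that no superposition is worse. Superpositions as a source of long memory go back to Granger (1980), and their link with fractional Brownian motion to Carmona and Coutin (1998). We know of no earlier comparison with the optimal filter that is uniform over this class.

*Table 1. Questions addressed and results.*

| Question | Existing results | What this paper adds |
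|---|---|---|
| How far is a score-driven filter from optimal? | Diffusion or one-factor targets | Factor $5/4$ for all Gaussian multiscale targets (Theorem 3.1) |
| What does an inefficient score cost? | $\mathrm{eff}^{-1/2}$ for a random walk | The same factor suffices throughout the class |
| Does the fitted filter achieve this? | Population choice of the gain | Yes, with all coefficients estimated (Theorem 3.1(ii)) |
| How robust is exponential smoothing? | Model-by-model calculations | Sharp constants $32/27$, $5/4$, $4/3$ (Theorem 4.1) |

**Roadmap.** Section 2 defines the states and filters. Section 3 gives the main bound, and Section 4 the fixed-frequency bounds. Section 5 evaluates the rough case, and Section 6 concludes. Appendix A contains the proofs.

## 2. Scoring-rule-driven filters and multiscale states

**Notation and terminology.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\preceq$ for the positive semidefinite order. A scalar added to a matrix stands for a multiple of the identity. A *filter* is any sequence $\lambda_t$ of measurable functions of $(X_1,Y_1,\dots,Y_{t-1})$. Competitors are thus told the initial state, which only strengthens the benchmark.

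### 2.1 The latent state

**Definition 2.1 (Multiscale process).** A process $(X_t)$ in $\mathbb R^d$ is *multiscale* if its increments have mean zero and autocovariances $\frac1{2\pi}\int_{-\pi}^{\pi}e^{ij\theta}|1-e^{i\theta}|^2S(\theta)\,d\theta$, where
$$
S(\theta)=\int_{[0,1]}\frac{\mu(dp)}{|1-pe^{i\theta}|^2}
$$
and $\mu$ is a finite measure with values in the real positive semidefinite matrices.

Here $\mu(dp)$ is the innovation covariance of the component with root $p$. Mass at $1$ is a random walk, and mass at $0$ is white noise. Write $V(t)=\mathsf E|X_{s+t}-X_s|^2$. For $d=1$, Hausdorff's moment theorem shows that a process with centred stationary increments is multiscale exactly when $V(t+1)-V(t)$ is a completely monotone sequence. The class therefore contains every stationary process with completely monotone autocovariance, and sampled fractional Brownian motion with $H\le1/2$.

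### 2.2 Observations and scores

**Assumption 2.2 (Observations).** We observe $Y_t=X_t+\xi_t$ for $1\le t\le n$. The state is Gaussian and multiscale, with $\mathsf E|X_1|^2\le n$. The $\xi_t$ are i.i.d. and independent of $X$. Their density $f$ is weakly differentiable with finite Fisher information matrix $\mathcal I$, and $\mathsf Ee^{c|\xi_1|}<\infty$ for some $c>0$.

**Assumption 2.3 (Bounded restoring score).** The loss $\ell\in C^3(\mathbb R^d)$ has bounded derivatives of orders one to three. The excess risk $\Delta(e)=\mathsf E[\ell(\xi_1-e)-\ell(\xi_1)]$ has gradient zero and a positive definite Hessian at $0$. For some $c>0$ and all $e$,
$$
e^\top\nabla\Delta(e)\ge c\min(|e|,|e|^2).
$$

The last condition is automatic for convex $\ell$. With driver $g=\nabla\ell$, the score-driven filter is
$$
\lambda_{t+1}=\omega+\varphi\lambda_t+A\,g(Y_t-\lambda_t),\qquad A\succ0. \tag{2.1}
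$$

After a linear change of coordinates and a rescaling of $\ell$, we may assume
$$
\nabla^2\Delta(0)=I,\qquad\|\mathcal I\|=1 .
$$
Put $K=\operatorname{Cov}g(\xi_1)$ and $\mathrm{eff}=1/\|K\|$. Integration by parts and Cauchy–Schwarz give $\mathrm{eff}\le1$, with equality when $\ell=-\log f$. For $d=1$ this is the tracking efficiency of Livieri and Palmari (2026).

For returns $e^{X_t/2}\varepsilon_t$ with symmetric $\varepsilon_t$, take $Y_t$ to be the log squared return. An even scale driver $g_{\mathsf S}$ becomes $g(y)=g_{\mathsf S}(e^{y/2})$, and $\ell$ is its antiderivative. Under misspecification, $X$ denotes the rule's own target, which is the log variance plus a constant. The Student-$t$ log, CRPS and density-power drivers of that paper satisfy Assumption 2.3 under Gaussian or Student innovations, the first two with convex $\ell$. The Gaussian log driver is unbounded and is excluded. For Gaussian returns, Student-$t$ drivers have efficiency arbitrarily close to one.

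## 3. Tracking risk against the optimal filter

Define
$$
\mathrm{MSE}_n(\lambda)=\frac1n\sum_{t=1}^n\mathsf E|\lambda_t-X_t|^2,\qquad R_n(\lambda)=\frac1n\sum_{t=1}^n\mathsf E\,\Delta(\lambda_t-X_t).
$$
Let $\mathrm{MSE}_n^*$ and $R_n^*$ be their infima over all filters. The difficulty of tracking is measured by
$$
L=\frac1{2\pi}\int_{-\pi}^{\pi}\log\det\{I+S(\theta)\}\,d\theta .
$$

The *fitted path* $\hat\lambda$ is (2.1) at a measurable minimiser of $\sum_t\ell(Y_t-\lambda_t)$ over the parameters $\vartheta=(\omega,\varphi,A,\lambda_1)$ satisfying
$$
|\omega|\le n,\quad|\lambda_1|\le n,\quad0\le\varphi\le1,\quad A\succeq n^{-2}I,\quad\nabla^2\ell(y)\preceq A^{-1}\text{ for all }y .
$$
These bounds may equally be imposed in the original coordinates, so fitting requires no knowledge of $f$ or $\mu$.

**Theorem 3.1 (Universal tracking bound).** *Let Assumptions 2.2 and 2.3 hold. For every $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$, $\ell$ and $f$, with the following property. Suppose that $n\ge2$,*
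$$
L\le\delta\qquad\text{and}\qquad nL\ge(\log n)^2/\delta,
$$
*and put $\varrho=\frac54\mathrm{eff}^{-1/2}+\epsilon$.*

*(i) For some gain $A$, the filter (2.1) with $\omega=0$, $\varphi=1$ and $\lambda_1=X_1$ satisfies $\mathrm{MSE}_n(\lambda)\le\varrho\,\mathrm{MSE}_n^*$ and $R_n(\lambda)\le\varrho R_n^*$.*

*(ii) If $\ell$ is convex, the fitted path satisfies $R_n(\hat\lambda)\le\varrho R_n^*$.*

*(iii) If $\ell=-\log f$, then $R_n^*$ may be replaced in (i) and (ii) by the smaller quantity*
$$
\inf_q\frac1n\sum_{t=1}^n\mathsf E\,\mathrm{KL}\big(f(\cdot-X_t)\,\|\,q_t\big).
$$
*The infimum is over all predictive densities $q_t$ based on $(X_1,Y_1,\dots,Y_{t-1})$.*

The proof is in A.2–A.5. There is no upper bound on $n$, so the theorem covers long-run risk. It also covers in-fill sampling, without any assumption on a roughness exponent.

**Corollary 3.2 (In-fill sampling).** *Let $X(\cdot)$ be a non-constant, mean-square continuous Gaussian process on $[0,1]$. Suppose it is a superposition of independent Ornstein–Uhlenbeck processes with scalar mean-reversion rates in $[0,\infty)$. If $X_t=X(t/n)$, the conditions on $L$ in Theorem 3.1 hold for all large $n$.*

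The constant comes from a matrix inequality that does not involve the dimension.

**Proposition 3.3 (One rate against all rates).** *Let $M$ be a finite positive semidefinite matrix measure on $[0,1]$, and put $\tilde S(w)=\int(x^2+w^2)^{-1}M(dx)$. Then*
$$
\inf_{G\succ0}\Big\{\operatorname{tr}G+\int\operatorname{tr}\big[(x+G)^{-1}M(dx)\big]\Big\}\le\frac54\cdot\frac1\pi\int_{\mathbb R}\log\det\{I+\tilde S(w)\}\,dw. \tag{3.1}
$$

**Proof mechanism.** The left side of (3.1) is the small-gain risk of the best exponential smoother. The integral on the right is the risk of the Wiener filter, and for finitely many components it is a difference of nuclear norms. The first-order condition for the best gain produces a contraction. Multiplying that contraction by $4/5$ gives a test matrix for the nuclear norm. A Lyapunov argument transfers the upper bound to the nonlinear recursion, and the van Trees inequality transfers the lower bound to all filters.

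## 4. Exact bounds at a fixed sampling frequency

Let $(Y_t)_{t\in\mathbb Z}$ be any scalar multiscale process, Gaussian or not. For $0<a\le1$, let
$$
\bar Y_t=a\sum_{j\ge0}(1-a)^jY_{t-j}.
$$
Let $\sigma_k^2$ be the mean squared error of the best linear forecast of $Y_{t+k}-Y_t$ from all increments up to $t$. For stationary $Y$, this is the usual best linear forecast error with known mean.

**Theorem 4.1 (Sharp constants for exponential smoothing).**

*(i) One step ahead,*
$$
\inf_a\mathsf E(Y_{t+1}-\bar Y_t)^2\le\tfrac{32}{27}\,\sigma_1^2 .
$$

*(ii) If $Y=X+\xi$, with $X$ multiscale and $\xi$ white noise of variance $\tau$ uncorrelated with $X$, then*
$$
\inf_a\mathsf E(X_{t+1}-\bar Y_t)^2\le\tfrac54\,(\sigma_1^2-\tau).
$$
*Here $\sigma_1^2-\tau$ is the error of the best linear predictor of $X_{t+1}$.*

*(iii) At every horizon $k\ge1$,*
$$
\inf_a\mathsf E(Y_{t+k}-\bar Y_t)^2\le\tfrac43\,\sigma_k^2 .
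$$

*None of the constants can be lowered; in (iii) this refers to the supremum over $k$. The constant $5/4$ remains best possible for long-run risk over all recursions $\lambda_{t+1}=\omega+\varphi\lambda_t+a(Y_t-\lambda_t)$.*

The proof is in A.7. With Gaussian noise and a Gaussian state, the best linear predictor is the optimal filter. In that model, therefore, the factor $5/4$ is exactly the worst case.

**Corollary 4.2 (Forecasts from squared returns).** *Let returns be $v_t^{1/2}\varepsilon_t$, where the $\varepsilon_t$ are i.i.d. and independent of $v$, with $\mathsf E\varepsilon_t^2=1$ and $\mathsf E\varepsilon_t^4<\infty$. Suppose $v$ is stationary with completely monotone autocovariance. Then no one-step forecast of $v_t$ that is affine in past squared returns reduces the mean squared error of the best exponentially weighted average by more than $20\%$.*

*Proof.* Squared returns equal $v_t$ plus white noise uncorrelated with $v$. Apply Theorem 4.1(ii). ∎

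The hypothesis holds when $v$ is a square-integrable function of a reversible continuous-time Markov process. It also holds when $\log v$ is Gaussian with completely monotone autocovariance.

## 5. Numerical illustration

For rough volatility the bound improves.

**Corollary 5.1 (Fractional states).** *Let $d=1$ and $V(t)=(ht)^{2H}$, with $0<H\le1/2$ fixed and $n\ge1/h$. As $h\to0$, the conclusions of Theorem 3.1 hold with $\varrho=c(H)\,\mathrm{eff}^{-2H/(2H+1)}+o(1)$, where*
$$
c(H)=\frac{2H+1}{4H}\Big(\frac{2H}{\sin\pi H}\Big)^{1/(2H+1)}\sin\frac{\pi}{2H+1}.
$$

The proof is in A.6. The optimal error used there agrees with the continuous-time value in Afterman et al. (2022).

*Table 2. Bounds on the risk ratio from Corollary 5.1. The second row is the Student-$t_6$ log driver under Gaussian returns, with the efficiency reported by Livieri and Palmari (2026).*

| $H$ | 0.05 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
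|---|---|---|---|---|---|---|
| $\mathrm{eff}=1$ | 1.032 | 1.044 | 1.039 | 1.022 | 1.006 | 1 |
| $\mathrm{eff}=0.903$ | 1.041 | 1.062 | 1.070 | 1.062 | 1.053 | 1.052 |

At $H=0.1$ the efficient one-factor filter loses less than five per cent. Some restriction on the dynamics is needed. In the linear Gaussian model the same calculation gives the ratio $c(H)$ for $H>1/2$, and $c(H)\to\infty$ as $H\to1$.

## 6. Conclusion

Within the multiscale class, replacing the true dynamics by a single factor increases tracking risk by at most one quarter in the high-frequency limit. The factor $\mathrm{eff}^{-1/2}$, derived earlier for a random walk, covers the choice of score throughout the class. Minimum-score fitting attains the resulting bound.

The nonlinear theorem assumes a Gaussian state, no leverage and a bounded driver, and it evaluates the fitted path in sample. Sharpness is proved for the linear driver. We do not prove convergence of the fitted coefficients or treat level-weighted fitting criteria.

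## Appendix A. Proofs

Constants $c,C>0$ may change from line to line. They never depend on $\mu$ or $n$.

### A.1 A change of variables

Put $x=(1-p)/(1+p)$ and $w=\tan(\theta/2)$. Let $M$ be the image of $(1+p)^{-2}\mu(dp)$ under $p\mapsto x$, and let $N=M([0,1])$. Since $|1-pe^{i\theta}|^2=(1+p)^2(x^2+w^2)/(1+w^2)$,
$$
S(\theta)=(1+w^2)\tilde S(w),\qquad\frac{d\theta}{2\pi}=\frac{dw}{\pi(1+w^2)},\qquad w^2\tilde S(w)\preceq N\preceq S(\theta).
$$
In particular $1+\|N\|\le e^L$.

Write (3.1) as $\inf F(G)\le\frac54\tilde L$. For an eigenvalue $s$ of $\tilde S(w)$,
$$
\frac{\log(1+s)}{1+w^2s}\le\int_0^s\frac{dy}{1+y+w^2y}=\frac{\log\{1+(1+w^2)s\}}{1+w^2}\le\log(1+s).
$$
Summing over eigenvalues and integrating gives
$$
L\le\tilde L\le Le^L. \tag{A.1}
$$

For $G\succ0$ set $A=2G(I+G)^{-1}$. Let $\bar e$ be the stationary solution of
$$
\bar e_{t+1}=(I-A)\bar e_t+A\eta_t-(X_{t+1}-X_t), \tag{A.2}
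$$
where $\eta$ is white noise with covariance $K$, uncorrelated with $X$. In an eigendirection of $G$ with eigenvalue $\gamma$, the noise variance is multiplied by $\gamma$. The transfer function from $X$ has squared modulus $(1+\gamma)^2w^2/(\gamma^2+w^2)$. Using $\frac1\pi\int\frac{w^2\,dw}{(\gamma^2+w^2)(x^2+w^2)}=\frac1{x+\gamma}$, we obtain
$$
\mathcal E(G):=\mathsf E|\bar e_t|^2=\operatorname{tr}(GK)+\int\operatorname{tr}\big[(I+G)^2(x+G)^{-1}M(dx)\big]. \tag{A.3}
$$

Finally, let $M_j$ be the image of $M$ under $x\mapsto\min\{1,(\lfloor jx\rfloor+1)/j\}$. It has finitely many atoms, all in $(0,1]$, and its spectral density is at most that of $M$.

### A.2 Proof of Proposition 3.3

First let $M=\sum_ib_ib_i^\top\delta_{x_i}$ be a finite sum with $x_i>0$. Let $B$ have columns $b_i$, and let $D=\operatorname{diag}(x_i)$. Then
$$
\det\{I+\tilde S(w)\}=\frac{\det(w^2+D^2+B^\top B)}{\det(w^2+D^2)} .
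$$
Since $\frac1\pi\int\log\frac{w^2+y^2}{w^2+x^2}\,dw=2(y-x)$,
$$
\tilde L=2\operatorname{tr}\big[(D^2+B^\top B)^{1/2}\big]-2\operatorname{tr}D. \tag{A.4}
$$

Let $G$ minimise $F$ over the positive semidefinite cone, and let $U$ have columns $u_i=(x_i+G)^{-1}b_i$. The gradient of $F$ at $G$ is $I-UU^\top$. The first-order conditions give
$$
\|U\|\le1,\qquad\operatorname{tr}G=\operatorname{tr}(GUU^\top).
$$
Also $\operatorname{tr}(U^\top B)=\sum_iu_i^\top(x_i+G)u_i=\operatorname{tr}(DU^\top U)+\operatorname{tr}(GUU^\top)$. Hence
$$
F(G)=\operatorname{tr}G+\operatorname{tr}(U^\top B)=2\operatorname{tr}(U^\top B)-\operatorname{tr}(DU^\top U).
$$

Now take
$$
Q=\begin{pmatrix}I-\frac25U^\top U\\[2pt]\frac45U\end{pmatrix},\qquad Z=\begin{pmatrix}D\\B\end{pmatrix}.
$$
Then $Q^\top Q=I-\frac4{25}U^\top U(I-U^\top U)\preceq I$. The nuclear norm of $Z$ is therefore at least $\operatorname{tr}(Q^\top Z)$. By (A.4),
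$$
\tilde L\ge\tfrac85\operatorname{tr}(U^\top B)-\tfrac45\operatorname{tr}(DU^\top U)=\tfrac45F(G).
$$

For general $M$, let $G_j$ be the minimiser for $M_j$. Atoms have moved to the right by at most $1/j$, so
$$
F(G_j+I/j;M)\le F(G_j;M_j)+d/j\le\tfrac54\tilde L+d/j .
$$
Let $j\to\infty$. ∎

### A.3 Linearisation of the filter

In A.3–A.5 we work along an arbitrary sequence of models with $L\to0$ and $nL/(\log n)^2\to\infty$. This suffices for Theorem 3.1.

**Lemma A.1.** *Suppose $C_0^{-1}LI\preceq G\preceq C_0LI$ and $\mathcal E(G)\le C_0L$ for a fixed $C_0$. Let $\lambda$ be (2.1) with $\omega=0$, $\varphi=1$, $\lambda_1=X_1$ and $A=2G(I+G)^{-1}$, and put $e_t=\lambda_t-X_t$. Then*
$$
\mathrm{MSE}_n(\lambda)=\mathcal E(G)+o(L),\qquad R_n(\lambda)=\tfrac12\mathcal E(G)+o(L),
$$
*and $\frac1n\sum_t\mathsf E\big[|e_t|^2\mathbf 1\{|e_t|>\kappa\}\big]=o(L)$ for each $\kappa>0$.*

*Proof.* Constants may depend on $C_0$. Extend the noise and the increments of $X$ to two-sided stationary sequences. Take $\eta_t=g(\xi_t)$ in (A.2), and put $r_t=e_t-\bar e_t$. Martingales refer to the filtration generated by all of $X$ and the past noise.

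*Step 1: the linear error.* We show that, for every finite set of dates $\mathcal J$ and $0\le s\le c$,
$$
\mathsf E|\bar e_t|^4\le CL^2,\qquad\mathsf E\exp\Big(s\sum_{j\in\mathcal J}|\bar e_j|^2\Big)\le e^{CsL|\mathcal J|}. \tag{A.5}
$$

Replace $\eta_t$ by Gaussian noise with covariance $\sup|g|^2I$, and let $\Sigma$ be the resulting covariance of $(\bar e_j)_{j\in\mathcal J}$. By Hoeffding's lemma, the original vector satisfies $\mathsf E\exp(y^\top\bar e)\le\exp(y^\top\Sigma y/2)$. By (A.3), $\operatorname{tr}\Sigma\le CL|\mathcal J|$. Taking a single date gives the first bound.

The noise contribution to the spectral density of $\bar e$ is bounded. The signal contribution has norm at most
$$
C\int\frac{w^2(1+w^2)\operatorname{tr}M(dx)}{(L^2+w^2)(x^2+w^2)}\le\frac CL\int\frac{\operatorname{tr}M(dx)}{x+L}+C\operatorname{tr}N\le C,
$$
where the last step uses $\mathcal E(G)\le C_0L$. Thus $\|\Sigma\|\le C$.

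Integrate the exponential bound over $y\sim N(0,2sI)$, as in Hsu et al. (2012). This bounds the second expectation in (A.5) by $\det(I-2s\Sigma)^{-1/2}\le e^{2s\operatorname{tr}\Sigma}$.

*Step 2: drift.* Write $m=\nabla\Delta$, so that $m(e)=-\mathsf Eg(\xi_1-e)$, and put $\chi(r)=\min(|r|,1)$. Since $\nabla m$ is bounded and Lipschitz with $\nabla m(0)=I$,
$$
|m(\bar e+r)-m(r)-\bar e|\le C|\bar e|\{\chi(r)+|\bar e|\}.
$$
Assumption 2.3 and Young's inequality then give
$$
r^\top\{m(\bar e+r)-\bar e\}\ge c|r|\chi(r)-C|r||\bar e|^2 .
$$

Put $\chi_t=\chi(r_t)$. The increment
$$
r_{t+1}-r_t=A\{g(\xi_t-e_t)-g(\xi_t)+\bar e_t\}
$$
has conditional mean $-A\{m(e_t)-\bar e_t\}$ and norm at most $CL(\chi_t+|\bar e_t|)$.

Let $v(r)=(1+Lr^\top A^{-1}r)^{1/2}$ and $v_t=v(r_t)$. The function $v$ is comparable to $1+|r|$. Its gradient is $LA^{-1}r/v$, and its Hessian is bounded. Taylor's formula gives, for small $L$,
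$$
v_{t+1}\le v_t-cL\chi_t^2+CL\chi_t|\bar e_t|^2+CL^2|\bar e_t|^2+L\zeta_t, \tag{A.6}
$$
where $\zeta_t$ is a bounded martingale difference.

Apply Young's inequality to $\chi_t|\bar e_t|^2$, take expectations and sum. Since $r_1=-\bar e_1$, we have $\mathsf Ev_1-1\le CL$. With (A.5), this yields
$$
\frac1n\sum_t\mathsf E\chi_t^2\le C(L^2+1/n). \tag{A.7}
$$

*Step 3: excursions.* If $|r_t|<1$, then (A.6) gives $v_{t+1}\le C+CL|\bar e_t|^2$. Otherwise it gives $v_{t+1}\le v_t-cL+CL|\bar e_t|^2+L\zeta_t$. Going back to the last visit to the unit ball, or to date 1,
$$
v_t\le C+C|\bar e_1|+\max_{1\le s\le t}\Big\{L\sum_{j=s}^{t-1}(\zeta_j-c)+CL\sum_{j=s-1}^{t-1}|\bar e_j|^2\Big\}.
$$
Hölder's inequality, Hoeffding's lemma and (A.5) imply
$$
\mathsf Ee^{v_t}\le C\sum_{s\le t}e^{-(cL-CL^2)(t-s)}\le C/L .
$$

Splitting at $|r_t|=C\log(1/L)$ gives $\mathsf E|r_t|^2\le C\log^2(1/L)\,\mathsf E\chi_t^2+L^2$. Eventually $1/L\le n$, so (A.7) yields $\frac1n\sum_t\mathsf E|r_t|^2=o(L)$.

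The first and third claims follow from this and (A.5). The second follows from $|\Delta(e)-|e|^2/2|\le C|e|^2\chi(e)$. ∎

### A.4 A lower bound for all filters

**Lemma A.2.** $\mathrm{MSE}_n^*\ge(1-o(1))L$.

*Proof.* Write $X_s=\mathsf E[X_s\mid X_1]+B_sZ$, with $Z$ standard Gaussian and independent of $X_1$. Given $X_1$, the observations before date $t$ have Fisher information $\sum_{s<t}B_s^\top\mathcal IB_s\preceq\sum_{s<t}B_s^\top B_s$ for $Z$. The van Trees inequality (Van Trees, 1968; Gill and Levit, 1995) states that the error matrix of any estimator dominates the inverse of the sum of the prior and sample information. Every filter therefore has mean squared error matrix at least
$$
P_t=B_t\Big(I+\sum_{s<t}B_s^\top B_s\Big)^{-1}B_t^\top .
$$

The matrices $I+P_t$ are the innovation covariances of the same model with standard Gaussian noise $\xi'$. With $\Omega=\operatorname{Cov}(X_1,\dots,X_n\mid X_1)$, it follows that
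$$
\sum_t\operatorname{tr}P_t\ge\sum_t\log\det(I+P_t)=\log\det(I+\Omega).
$$

Let $\Omega'$ be the unconditional covariance of $(X_t-X_1)_{t\le n}$. Then $\Omega'-\Omega$ is positive semidefinite of rank at most $d$, and $\|\Omega'\|\le Cn^2$. By interlacing,
$$
\log\det(I+\Omega)\ge\log\det(I+\Omega')-C\log n .
$$

Now $I+\Omega'$ is the covariance of the vector with entries $X_t-X_1+\xi_t'$. Replace this vector by its first entry and its $n-1$ increments, a change of variables with determinant one.

The increments are stationary with spectral density $|1-e^{i\theta}|^2(I+S)$. By the Kolmogorov–Szegő formula (Wiener and Masani, 1957), their prediction covariance from the infinite past has log determinant $L$. Their joint covariance thus has log determinant at least $(n-1)L$.

Given these increments and $X$, the first entry $\xi_1'$ still has covariance $I/n$. Hence $\log\det(I+\Omega')\ge(n-1)L-d\log n$. Since $\log n=o(nL)$, the lemma follows. ∎

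### A.5 Proof of Theorem 3.1

*Part (i).* Fix a small $\epsilon>0$. By Proposition 3.3 and (A.1), eventually there is $G_0\succ0$ with $F(G_0)\le(\frac54+\epsilon)L$. Put
$$
G=\mathrm{eff}^{1/2}G_0+\epsilon LI .
$$
Then $\epsilon LI\preceq G\preceq3LI$ and $(x+G)^{-1}\preceq\mathrm{eff}^{-1/2}(x+G_0)^{-1}$. Since $K\preceq\mathrm{eff}^{-1}I$, (A.3) gives
$$
\mathcal E(G)\le\big(\tfrac54\mathrm{eff}^{-1/2}+C\epsilon+o(1)\big)L,
$$
with $C$ independent of $\epsilon$. Let $\lambda^\circ$ be the filter of Lemma A.1 and $e^\circ$ its error. Lemmas A.1 and A.2 prove the claim for $\mathrm{MSE}_n$.

For $R_n$, take any filter $\tilde\lambda$ and a small $\kappa>0$. Project $\tilde\lambda_t$ onto the ball of radius $\kappa/2$ about $\lambda_t^\circ$; the result is again a filter. If $|e_t^\circ|\le\kappa/2$, its error is at most $\min(|\tilde\lambda_t-X_t|,\kappa)$. Otherwise its error is at most $2|e_t^\circ|$. The two lemmas give, uniformly in $\tilde\lambda$,
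$$
\frac1n\sum_t\mathsf E\min(|\tilde\lambda_t-X_t|,\kappa)^2\ge(1-o(1))L. \tag{A.8}
$$
Since $\Delta$ increases along rays, $\Delta(e)\ge(\frac12-C\kappa)\min(|e|,\kappa)^2$. Letting $\kappa\downarrow0$ gives $R_n^*\ge(\frac12-o(1))L$, which completes part (i).

*Part (ii).* For convex $\ell$ and admissible $\vartheta$, the matrix $\varphi I-A^{1/2}\nabla^2\ell\,A^{1/2}$ has norm at most one. The recursion is thus non-expansive in the norm $|A^{-1/2}\cdot|$. Also $|\lambda_t|\le Cn^2$. Hence, whatever the data,
$$
|\lambda_t(\vartheta)-\lambda_t(\vartheta')|\le n^C|\vartheta-\vartheta'| .
$$
There is therefore a deterministic set of at most $n^C$ admissible parameters whose paths approximate every admissible path uniformly within $1/n$.

For a parameter in this set, let $e_t$ be its error, and put
$$
D_t=\ell(\xi_t-e_t)-\ell(\xi_t)-\Delta(e_t).
$$
These are martingale differences. Since $\ell$ is Lipschitz, $|D_t|\le C\min(|e_t|,1+|\xi_t|)\le C\chi(e_t)(1+|\xi_t|)$. Moreover $\chi^2\le C\Delta$, and $\xi_t$ has an exponential moment. For small $s>0$, it follows that
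$$
\mathsf E\exp\Big(-s\sum_tD_t-Cs^2\sum_t\Delta(e_t)\Big)\le1 .
$$

Sum over the finite set and apply Jensen's inequality to the maximum. Then pass to the fitted path, at a cost $O(1)$ because $\ell$ and $\Delta$ are Lipschitz. We obtain
$$
(1-Cs)\,nR_n(\hat\lambda)\le\mathsf E\sum_t\{\ell(Y_t-\hat\lambda_t)-\ell(\xi_t)\}+\frac{C\log n}{s}.
$$

Eventually the parameter of $\lambda^\circ$ is admissible whenever $|X_1|\le n$. The complementary event has probability at most $Ce^{-cn}$, and all sums involved have polynomially bounded second moments. By the definition of $\hat\lambda$, the expectation on the right is at most $nR_n(\lambda^\circ)+O(1)$. Use $\log n=o(nL)$ and let $s\downarrow0$.

*Part (iii).* Here $K=I$, and $\Delta(\lambda-X_t)=\mathrm{KL}(f(\cdot-X_t)\|f(\cdot-\lambda))$. Given predictive densities $q_t$, define
$$
b_t=\int g(y-\lambda_t^\circ)q_t(y)\,dy,\qquad\tilde\lambda_t=\lambda_t^\circ+b_t .
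$$
Condition on $X$ and the past noise, and suppose $|e_t^\circ|\le\kappa$. The bounded vector $g(Y_t-\lambda_t^\circ)-b_t$ has covariance at most $(1+C\kappa)I$. Its mean $z=-m(e_t^\circ)-b_t$ is within $C\kappa|e_t^\circ|$ of $X_t-\tilde\lambda_t$.

Let $u$ be the projection of $z$ onto the ball of radius $\kappa$, and let $\phi(y)=u^\top\{g(y-\lambda_t^\circ)-b_t\}$. Then $|\phi|\le C\kappa$, and $(1+\phi)q_t$ is a density. Therefore
$$
\begin{aligned}
\mathrm{KL}(f(\cdot-X_t)\|q_t)&\ge\mathsf E\log\{1+\phi(Y_t)\}\\
&\ge u^\top z-(\tfrac12+C\kappa)\{(1+C\kappa)|u|^2+(u^\top z)^2\}\\
&\ge(\tfrac12-C\kappa)|u|^2,
\end{aligned}
$$
where the last step uses $|u|^2\le u^\top z\le C\kappa$.

Finally, $|u|\ge\min(|\tilde\lambda_t-X_t|,\kappa)-C\kappa|e_t^\circ|$. By (A.8), Lemma A.1 and Minkowski's inequality, the average expected divergence is at least $(\frac12-C\kappa-o(1))L$. Let $\kappa\downarrow0$. ∎

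### A.6 Proofs of Corollaries 3.2 and 5.1

*Corollary 3.2.* We have $V(t)=2\int x^{-1}(1-p^t)\operatorname{tr}M(dx)$, which is comparable to $\int(x+1/t)^{-1}\operatorname{tr}M(dx)$. The continuous-time variogram is concave, non-zero and tends to zero at the origin. Hence $V(t)\ge c\min(t/n,1)$, and $V(t)\to0$ for fixed $t$ as $n\to\infty$. Here $c$ depends on the given process.

With unit noise, the Wiener predictor has error covariance $P$ with $\log\det(I+P)=L$. So $L\le\operatorname{tr}P\le\mathcal E(I/t)$ with $K=I$. Thus $L\le C\{1/t+V(t)\}$ for every $t$, and $L\to0$.

For $\gamma=\operatorname{tr}G$, we have $F(G)\ge\gamma+\int(x+\gamma)^{-1}\operatorname{tr}M(dx)\ge cn^{-1/2}$. Proposition 3.3 and (A.1) give $L\ge cn^{-1/2}$. ∎

*Corollary 5.1.* The spectral density is
$$
S(\theta)=\Gamma(2H+1)\sin(\pi H)\,h^{2H}\sum_{j\in\mathbb Z}|\theta+2\pi j|^{-2H-1}.
$$
The terms with $j\ne0$ contribute $O(h^{2H})$ to $L$. Since $\int_0^\infty\log(1+y^{-s})\,dy=\pi/\sin(\pi/s)$ for $s>1$,
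$$
L\sim\frac{\{\Gamma(2H+1)\sin(\pi H)\,h^{2H}\}^{1/(2H+1)}}{\sin\{\pi/(2H+1)\}} .
$$

For scalar gain $a$, the signal part of $\mathcal E$ equals $\mathsf EV(1+J)-\frac12\mathsf EV(|J-J'|)$, where $J,J'$ are independent with $\mathsf P(J=j)=a(1-a)^j$. As $a\to0$, both $aJ$ and $a|J-J'|$ converge in moments to a standard exponential variable. Hence
$$
\mathcal E\sim\frac a{2\,\mathrm{eff}}+\frac12\Gamma(2H+1)(h/a)^{2H}.
$$
The minimiser of the right side is of order $L$, and the minimum is asymptotic to $c(H)\,\mathrm{eff}^{-2H/(2H+1)}L$. Use this gain in A.5. ∎

### A.7 Proof of Theorem 4.1

Put $\beta=1-a$ and $\gamma=a/(2-a)$. Now $M$ denotes the measure associated with $Y$.

*Step 1: reduction to finitely many components.* Formula (A.3) and a direct calculation of the covariance between $\bar Y_t$ and $Y_{t+k}$ for each component give
$$
\mathsf E(Y_{t+k}-\bar Y_t)^2=\int\frac{(1+\gamma)^2+2\gamma(1+x)(p-p^k)/x}{x+\gamma}\,M(dx). \tag{A.9}
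$$
The numerator extends continuously to $(\gamma,x)\in[0,1]^2$ and is at least one.

Passing from $M$ to $M_j$ does not increase $\sigma_k^2$ and does not decrease the white-noise component. Suppose the bounds hold for each $M_j$, with $\gamma_j\in[0,1]$, and take a convergent subsequence of $\gamma_j$. By Fatou's lemma they hold for $M$ at the limit. If the limit is zero, then $\int x^{-1}M(dx)<\infty$. In that case the value of (A.9) at $\gamma=0$ is the limit of its values as $\gamma\downarrow0$.

We may therefore assume distinct roots $0\le p_1<\dots<p_r<1$ with positive weights, and allow $a=0$.

As a function of $w^2$, the sum $\tilde S$ has one zero between each pair of consecutive poles. Hence $S=|\psi(e^{i\theta})|^2$, where
$$
\psi(z)=c\,\frac{\prod_{j<r}(1-p_j'z)}{\prod_{i\le r}(1-p_iz)}=\sum_{i\le r}\frac{\nu_i}{1-p_iz},\qquad p_j<p_j'<p_{j+1}.
$$
Interlacing makes every $\nu_i$ positive. The Wold coefficients are $\psi_j=\sum_i\nu_ip_i^j$, and $\sigma_k^2=\sum_{j<k}\psi_j^2$. Normalise $\psi_0=\sigma_1=1$. White noise is handled by $a=0$, so assume $p_r>0$.

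*Step 2: one-step excess error.* Put
$$
b=\sum_i\frac{\nu_ip_i}{1+p_i}\le\frac12,\qquad\pi_i=\frac{\nu_i(1-x_i)}{2b},\qquad\bar x=\sum_i\pi_ix_i,\qquad q=\sum_{p_i>0}\nu_i .
$$
The $\pi_i$ sum to one. By Jensen's inequality,
$$
1\ge q=2b\sum_{p_i>0}\frac{\pi_i}{1-x_i}\ge\frac{2b}{1-\bar x}. \tag{A.10}
$$
Also $\psi=\sum_i\pi_i(1+b\,\chi_i)$, where $\chi_i(z)=(1+p_i)z/(1-p_iz)$.

The one-step error is $\|T\psi\|_2^2$, where $T(z)=(1-z)/(1-\beta z)$ and the norm is the $\ell^2$ norm of the coefficients. Summing geometric series,
$$
\|T\|_2^2=1+\gamma,\qquad\langle T,T\chi_i\rangle=-\frac{\gamma(1+\gamma)}{x_i+\gamma},\qquad\|T\chi_i\|_2^2=\frac{(1+\gamma)^2}{x_i+\gamma}.
$$
Use convexity of the squared norm, and then convexity of $x\mapsto1/(x+\gamma)$. For $a\ge b$ this gives
$$
\operatorname{ex}(a):=\|T\psi\|_2^2-1\le\gamma-\frac{b(1+\gamma)^2(a-b)}{\bar x+\gamma}. \tag{A.11}
$$

*Step 3: part (i).* If $b<3/10$, take $a=b$. Then $\operatorname{ex}\le b/(2-b)<3/17<5/27$.

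Otherwise put $x=1-2b\le2/5$ and take $\gamma=1-2x$. Then $a=(1-2x)/(1-x)\ge b$. By (A.10), $\bar x\le x$. Substituting in (A.11),
$$
1+\operatorname{ex}\le(1-x)(1+x)^2\le32/27 .
$$

*Step 4: part (ii).* Letting $z\to\infty$ in $\psi(z)\psi(1/z)$ shows that the white-noise component of $Y$ has variance $1-q$. Hence $\sigma_1^2-\tau\ge q$. The smoother's error for $X_{t+1}$ equals $\sigma_1^2-\tau+\operatorname{ex}$. It suffices to obtain $\operatorname{ex}\le q/4$.

If $\bar x\ge b/2$, take $a=b$. Then $\operatorname{ex}\le b/(2-b)$, while (A.10) gives $q\ge4b/(2-b)$.

If $\bar x<b/2$, take $\gamma=b$. Then (A.11) gives $\operatorname{ex}\le b(1+2b^2)/3\le b/2\le q/4$.

*Step 5: part (iii).* Let $y_j=\beta y_{j-1}+a\psi_j$, with $y_{-1}=0$. Define
$$
u_j=2\psi_{j+k}-\psi_j,\qquad v_j=3y_j-\psi_j-2\psi_{j+k}.
$$
The recursion and Cauchy–Schwarz give $\|y\|_2^2\le\langle y,\psi\rangle$. The forecast error is therefore at most $\|\psi\|_2^2-\langle y,u\rangle$. Since $\sigma_k^2=\|\psi\|_2^2-\frac14\|u+\psi\|_2^2$,
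$$
\tfrac43\sigma_k^2-\mathsf E(Y_{t+k}-\bar Y_t)^2\ge\tfrac13\langle u,v\rangle .
$$

We choose $a$ so that $u_jv_j\ge0$ for every $j$. If $u\le0$ throughout, take $a=0$. If $u\ge0$ throughout, take $a=1$.

In the remaining case, note that $(\psi_j)$ is log-convex, so $\psi_{j+k}/\psi_j$ is nondecreasing. Thus there is $j_0$ with $u_j<0$ exactly for $j\le j_0$. The value $v_{j_0}$ is negative at $a=0$ and positive at $a=1$. Choose $a\in(0,1)$ with $v_{j_0}=0$. Because $(\psi_j)$ is nonincreasing,
$$
v_j-\beta v_{j-1}\ge2a(\psi_j-\psi_{j+k})\ge0\qquad(j\ge1).
$$
Hence $v_j\le0$ for $j\le j_0$ and $v_j\ge0$ afterwards, as required.

*Step 6: sharpness.* For (i), take an autoregression with $p=1/2$. By (A.9), the ratio is $\min_\gamma\frac49(1+\gamma)^2/(\frac13+\gamma)=32/27$.

For (iii), take a unit-variance autoregression with $p^k=1/2$, so that $\sigma_k^2=3/4$. The smoother's error is
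$$
1-\frac{a\beta(1-p)}{(1+\beta)(1-\beta p)}\ge p,
$$
and $p\to1$ as $k\to\infty$.

For (ii), take $\tau=1$ and give $X$ the measure $\frac{16}9x^2\delta_x$. By (A.3), for every $\gamma>0$ the error is at least
$$
\gamma+\frac{16x^2}{9(x+\gamma)}\ge\frac53x .
$$
By (A.1) and (A.4), the optimal error is $e^L-1$ with $L\le\tilde L=\frac43x$. Let $x\to0$.

Finally, add to this signal an independent random walk with arbitrarily small innovation variance. This changes $L$ arbitrarily little and does not reduce the smoother's error. A recursion with $\varphi\ne1$ now has infinite long-run risk, since otherwise its error equation would make $(\varphi-1)X_t$ bounded in time-averaged mean square. If $\varphi=1$, finite risk requires $0<a<2$, and $\omega$ only adds a squared bias. The lower bound $\frac53x$ therefore holds for every recursion in the theorem. ∎
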